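\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\paragraph}[1]{\par\vspace{7pt}\noindent\textbf{#1.}}

\newcommand{\NP}{\textnormal{NP}}
\newcommand{\coNP}{\textnormal{coNP}}
\newcommand{\PSPACE}{\textnormal{PSPACE}}
\newcommand{\EXP}{\textnormal{EXP}}
\newcommand{\NEXP}{\textnormal{NEXP}}
\newcommand{\coNEXP}{\textnormal{coNEXP}}
\newcommand{\coTwoNEXP}{\textnormal{co2NEXP}}
\newcommand{\ShEx}{\ensuremath{\mathsf{ShEx}}}
\newcommand{\ShExZero}{\ensuremath{\mathsf{ShEx_0}}}
\newcommand{\Det}{\ensuremath{\mathsf{DetShEx}}}
\newcommand{\DetZero}{\ensuremath{\mathsf{DetShEx_0}}}
\newcommand{\Refine}{\mathit{Refine}}
\newcommand{\Some}{\mathit{Some}}
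\newcommand{\Only}{\mathit{Only}}
\newcommand{\sh}{\mathbin{\|}}
\newcommand{\bigsh}{\mathop{\big\|}\nolimits}
\newcommand{\bigor}{\mathop{\big|}\nolimits}
\newcommand{\dbl}{\mathbin{::}}
\newcommand{\ty}[1]{\mathtt{#1}}

\title{The Exact Complexity of Containment\\ for Shape Expression Schemas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of containment for \emph{shape expression schemas}
(\ShEx). Staworko and Wieczorek placed the problem between \coNEXP{} and
$\coTwoNEXP^{\NP}$ and left its exact complexity open. We prove that it is
\coNEXP-complete, and that it remains so with Boolean connectives and stratified
negation. If containment fails, then there is a \emph{counter-example} of doubly
exponential size, which compresses to exponential size. Both size bounds are one
exponential below the earlier ones, and both are tight. For \emph{deterministic}
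schemas containment is \PSPACE-complete, and for deterministic \emph{shape
graphs} it is \coNP-complete. Finally, the known \EXP{} bound for shape graphs
survives the addition of either disjunction or intervals written in binary,
while adding both makes containment \coNEXP-complete.
\end{abstract}

\section{Introduction}

A \emph{shape expression schema} (\ShEx) describes a set of RDF graphs by means
of types~\cite{SBL15}. Each type comes with a regular expression over unordered
collections. The expression says which edges may leave a node of that type and
which types their end points must have. Consider the following schema for orders.
\begin{align*}
\ty{Order}&\to \ty{customer}\dbl\ty{Person}\sh
  (\ty{item}\dbl\ty{Literal}\sh\ty{price}\dbl\ty{Literal})^{+}\\
\ty{Person}&\to \ty{name}\dbl\ty{Literal}\sh
  (\ty{email}\dbl\ty{Literal}\mid\ty{phone}\dbl\ty{Literal})\\
\ty{Literal}&\to\epsilon
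\end{align*}
An order has one customer, at least one item, and as many prices as items. A
person has a name and is reached either by email or by phone.

We study \emph{containment}: does every graph that satisfies a schema $H$ also
satisfy a schema $K$? Comparing types one by one does not answer this question.
For example, $K$ may split $\ty{Person}$ into a type with an email address and a
type with a phone number, and neither of them covers $\ty{Person}$ alone. A type
of $H$ must therefore be compared with \emph{sets} of types of $K$. The rule for
$\ty{Order}$ shows a second difficulty, namely that types can compare numbers of
edges.

Staworko and Wieczorek~\cite{SW18} showed that containment is \coNEXP-hard and
gave the upper bound $\coTwoNEXP^{\NP}$, based on counter-examples of triply
exponential size. Each of the two difficulties costs one exponential in their
algorithm. Sets of types lead to a Presburger formula with exponentially many
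variables, and this formula has a quantifier alternation.

We show that the two costs do not compound. By Hall's theorem, assigning types
to the children of a node amounts to solving a system of inequalities that has
exponentially many rows but only \emph{linearly} many unknowns. A solvable system
of this form has a solution in an explicit list of exponentially many candidates.
Hence the failure of a type is expressed by an \emph{existential} formula of
exponential size, and the alternation disappears.

Our results are as follows.
\begin{itemize}
\itemsep0pt
\item Containment for \ShEx{} is \coNEXP-complete (Theorem~\ref{thm:main}), also
  in the presence of stratified negation (Theorem~\ref{thm:negation}).
\item In the worst case a smallest counter-example has doubly exponential size,
  and exponential size when compressed (Lemma~\ref{lem:large} and
  Theorem~\ref{thm:size}).
\item Containment is \PSPACE-complete for deterministic schemas
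  (Theorem~\ref{thm:det}) and \coNP-complete for deterministic shape graphs
  (Theorem~\ref{thm:detzero}). This answers the question about the effect of
  determinism raised in~\cite{SW18}.
\item If repetition is applied to single symbols only, then containment is
  \EXP-complete with either disjunction or binary intervals, and
  \coNEXP-complete with both (Theorems~\ref{thm:flat}, \ref{thm:hard},
  and~\ref{thm:main}).
\end{itemize}

\paragraph{Related work}
The closest work is~\cite{SW18}. Besides the bounds above, it shows that
containment is \EXP-hard for shape graphs and \coNP-hard for deterministic shape
graphs, and it notes a \coTwoNEXP{} bound for deterministic schemas. Its
conference version~\cite{SW19} proves \EXP-completeness for shape graphs. We know
of no later improvement for the other classes. The idea of covering a type by a
set of types, and the compression of graphs, are taken from these two papers.
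Their \coNEXP{} lower bound rests on the work of Haase and Hofman~\cite{HH16} on
commutative languages. Validation is studied in~\cite{SBL15,BLP17,ABH26}, and
static analysis of the related language SHACL in~\cite{OOS26}.

Our list of candidate solutions is a variant of the one that Haase, Krishna,
Madnani, Mishra, and Zetzsche~\cite{HKM24} use to eliminate a block of Presburger
quantifiers in exponential time. Applied directly to the formula of~\cite{SW18},
their procedure would still cost a second exponential. Reducing a recursive
problem to questions about a single neighborhood is standard for tree automata
and fixed point logics with counting~\cite{SSM03,HS22}. In the Presburger
$\mu$-calculus of~\cite{HS22} the constraints count the children that satisfy
given formulas, whereas \ShEx{} quantifies over assignments of types to children.
For negation we use the breakpoint idea of Miyano and Hayashi~\cite{MH84}.

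\paragraph{Organization}
Section~\ref{sec:basics} fixes the terminology. Section~\ref{sec:goals} reduces
containment to questions about one neighborhood. Section~\ref{sec:det} treats
deterministic schemas, Section~\ref{sec:flat} extensions of shape graphs, and
Section~\ref{sec:shex} arbitrary schemas. Section~\ref{sec:concl} concludes. The
upper bounds of Section~\ref{sec:shex} use nothing from Sections~\ref{sec:det}
and~\ref{sec:flat} except Lemma~\ref{lem:hall}.

\section{Basic notions}
\label{sec:basics}
We work in the model of~\cite{SW18}. \emph{Exponential} means bounded by $2^{p}$
and \emph{doubly exponential} means bounded by $2^{2^p}$, where $p$ is a
polynomial in the size of the input.

\paragraph{Intervals and bags}
An \emph{interval} $[k;\ell]$, with $k\in\mathbb N$ and $k\le\ell\le\infty$, is
the set of integers between $k$ and $\ell$. Its bounds are written in binary, and
we set $0\cdot\infty=0$. The \emph{basic} intervals are $1=[1;1]$, ${?}=[0;1]$,
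${+}=[1;\infty]$, and ${*}=[0;\infty]$. A \emph{bag} over a finite set $\Delta$
is a function $w:\Delta\to\mathbb N$. Its \emph{elements} are counted with
multiplicity. We write $w(X)=\sum_{\alpha\in X}w(\alpha)$ and $|w|=w(\Delta)$.
The sum of bags is denoted by $\uplus$ and is extended to sets of bags. By $L^j$
we denote the $j$-fold sum of $L$, so $L^0$ contains just the empty bag.

\paragraph{Regular bag expressions}
Expressions over $\Delta$ are given by
\[
E::=\epsilon\;\mid\;\alpha\;\mid\;(E|E)\;\mid\;(E\sh E)\;\mid\;E^I,
\]
where $\alpha\in\Delta$ is a \emph{symbol} and $I$ is an interval. The language
$L(\epsilon)$ consists of the empty bag, and $L(\alpha)$ of the bag with the
single element $\alpha$. Further, $L(E_1|E_2)=L(E_1)\cup L(E_2)$,
$L(E_1\sh E_2)=L(E_1)\uplus L(E_2)$, and $L(E^I)=\bigcup_{j\in I}L(E)^j$. Note
that $L(E)$ is never empty. Since $\uplus$ is commutative, for all $j\ge0$ we have
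\begin{equation}\label{eq:powers}
\begin{gathered}
L(E_1|E_2)^j=\bigcup_{j_1+j_2=j}L(E_1)^{j_1}\uplus L(E_2)^{j_2},\\
L(E_1\sh E_2)^j=L(E_1)^j\uplus L(E_2)^j,\qquad
L(E^{[k;\ell]})^j=\bigcup_{i\in[jk;j\ell]}L(E)^i.
\end{gathered}
\end{equation}

\paragraph{Graphs}
A \emph{graph} is a finite directed multigraph whose edges carry labels from an
infinite set $\Sigma$. It is \emph{simple} if no two edges share their source,
label, and target. Simple graphs model RDF data. The \emph{compressed} form of a
graph lists, in binary, the number of $a$-edges from $n$ to $n'$ for all nodes
$n,n'$ and all labels $a$ in use.

\paragraph{Shape expression schemas}
A \emph{schema} $S=(\Gamma_S,\delta_S)$ has a finite nonempty set of types
$\Gamma_S$. It assigns to each type $t$ an expression $\delta_S(t)$ whose symbols
are pairs $a\dbl t'\in\Sigma\times\Gamma_S$, and we write $t\to\delta_S(t)$.

A \emph{typing} $T$ of a graph gives each node $n$ a set $T(n)\subseteq\Gamma_S$.
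The node $n$ \emph{satisfies $E$ w.r.t.\ $T$} if one can choose a type
$t\in T(n')$ for each outgoing edge $n\xrightarrow{a}n'$ so that the resulting
symbols $a\dbl t$ form a bag in $L(E)$. Let $\Refine(T)(n)$ be the set of types
$t$ such that $n$ satisfies $\delta_S(t)$ w.r.t.\ $T$. A typing $T$ is
\emph{valid} if $T\subseteq\Refine(T)$. Since $\Refine$ is monotone, there is a
greatest valid typing. It is the limit of the decreasing \emph{refinement
sequence} given by $T_0(n)=\Gamma_S$ and $T_{i+1}=\Refine(T_i)$. A node
\emph{has} the types that this typing gives it. A graph \emph{satisfies} $S$ if
each of its nodes has a type.

An expression is \emph{flat} if repetition is applied to single symbols only.
The class \ShExZero{} of \emph{shape graphs} consists of the schemas whose
expressions are flat, have no disjunction, and use only basic intervals. A schema
is \emph{deterministic} if no label occurs twice in the same expression.
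Deterministic schemas form the class \Det, and $\DetZero=\Det\cap\ShExZero$.

\paragraph{Containment}
We write $H\subseteq K$ if every simple graph that satisfies $H$ also satisfies
$K$. A \emph{counter-example} is a graph that satisfies $H$ but not $K$. By the
next lemma, it need not be simple.

\begin{lemma}\label{lem:unpack}
For every graph with $m$ nodes and edge multiplicities at most $\mu$, where
$\mu\ge1$, there is a simple graph with $m\mu$ nodes that satisfies the same
schemas.
\end{lemma}
\begin{proof}
Take the nodes $(n,i)$ with $1\le i\le\mu$. Draw an $a$-edge from $(n,i)$ to
$(n',j)$ if there are at least $j$ $a$-edges from $n$ to $n'$. The edges leaving
$(n,i)$ correspond bijectively to those leaving $n$. By induction, $(n,i)$ and
$n$ receive the same types at every stage of the refinement sequence.
\end{proof}

\paragraph{Presburger arithmetic}
An \emph{existential formula} is built with $\land$, $\lor$, and $\exists$ from
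linear inequalities over the integers, with coefficients in binary.

\begin{proposition}[\cite{BT76,GS78}]\label{prop:pa}
A satisfiable existential formula has a solution whose bit length is polynomial
in the size of the formula. Satisfiability of existential formulas is in \NP.
\end{proposition}

\section{Goals}
\label{sec:goals}
Fix schemas $H$ and $K$, and let $\Sigma_0$ be the set of labels that occur in
them. We describe a node of a potential counter-example by one type that it has
and a set of types that it lacks.

\begin{definition}
A \emph{goal} is a pair $(t,U)$ with $t\in\Gamma_H$ and $U\subseteq\Gamma_K$. It
is \emph{realizable} if some graph that satisfies $H$ has a node with the type
$t$ and with no type from $U$.
\end{definition}
Thus $H\not\subseteq K$ iff some goal $(t,\Gamma_K)$ is realizable.

Let $Q$ be a finite set, and let $\sigma$ assign to each $\kappa\in Q$ a set of
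symbols, called the \emph{readings} of $\kappa$. A bag $x$ over $Q$ \emph{matches
$E$ under $\sigma$} if each element of $x$ can be replaced by one of its readings
so that the result is in $L(E)$. Different copies of $\kappa$ may be read
differently.

\begin{definition}
A \emph{neighborhood over} a set of goals $D$ is a bag over $\Sigma_0\times D$.
Put
\[
\sigma_H(a,t',U')=\{a\dbl t'\},\qquad
\sigma_K(a,t',U')=\{a\dbl s\mid s\in\Gamma_K\setminus U'\}.
\]
A neighborhood \emph{supports} $(t,U)$ if it matches $\delta_H(t)$ under
$\sigma_H$ and matches no $\delta_K(s)$ with $s\in U$ under $\sigma_K$.
\end{definition}
Let $D_0=\Gamma_H\times\{\emptyset\}$. Let $D_{i+1}$ consist of $D_i$ and all
goals supported by a neighborhood over $D_i$, and let $D_\infty=\bigcup_iD_i$. If
$(t,U)\in D_i$ and $U'\subseteq U$, then clearly $(t,U')\in D_i$.

\begin{theorem}\label{thm:goals}
A goal is realizable iff it belongs to $D_\infty$.
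\end{theorem}
\begin{proof}
Take a graph that satisfies $H$. Let $T_0,T_1,\dots$ be its refinement sequence
for $K$, and put $U_i(n)=\Gamma_K\setminus T_i(n)$. We claim that
$(t,U_i(n))\in D_i$ whenever $n$ has the type $t\in\Gamma_H$. This is clear for
$i=0$. For the inductive step, choose for each edge $n\xrightarrow{a}n'$ a type
$t'$ of $n'$ so that the symbols $a\dbl t'$ form a bag in $L(\delta_H(t))$. The
triples $(a,t',U_i(n'))$ form a neighborhood over $D_i$. It matches $\delta_K(s)$
iff $s\in T_{i+1}(n)$, so it supports $(t,U_{i+1}(n))$. This proves the claim.
For large $i$ the set $U_i(n)$ contains all types that $n$ lacks. Hence every
realizable goal is in $D_\infty$.

For the converse, choose a supporting neighborhood $x_g$ for each
$g\in D_\infty$. If $g\in D_{i+1}\setminus D_i$, choose it over $D_i$. If
$g=(t,\emptyset)$, choose it over $D_0$, which is possible because
$L(\delta_H(t))\ne\emptyset$. Let $\mathcal F$ be the graph with the node set
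$D_\infty$ and with $x_g(a,g')$ $a$-edges from $g$ to $g'$. Giving each node
$(t,U)$ the type $t$ is a valid typing, so $\mathcal F$ satisfies $H$.

We show by induction on $i$ that no node $(t,U)\in D_i$ has a type from $U$. For
$i=0$ there is nothing to prove. If $g=(t,U)\in D_{i+1}\setminus D_i$, then every
child $(t',U')$ of $g$ lies in $D_i$ and so has no type from $U'$. If $g$ had a
type $s\in U$, then $x_g$ would match $\delta_K(s)$ under $\sigma_K$, contrary to
its choice.
\end{proof}

The order in which goals are obtained matters. The construction
in~\cite[Section~6.1]{SW18} merges all nodes with the same types and keeps the
outgoing edges of an arbitrary one. This can create new types. For
$t\to(a\dbl t)^?$ in $H$ and $s\to a\dbl s$ in $K$, it can turn a counter-example
consisting of one edge into a loop, which has the type $s$. We therefore use the
graph $\mathcal F$ instead.

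\section{Determinism}
\label{sec:det}
In this section $H$ and $K$ are deterministic. If the label $a$ occurs in the
definition of a type $t$, then $t\cdot a$ is the type that accompanies it there.
Otherwise $t\cdot a$ is undefined. We extend this notation to words $\pi$ of
labels, and to goals by $(t,U)\cdot\pi=(t\cdot\pi,\{s\cdot\pi\mid s\in U\})$.
The latter is defined only if all the types in it are. By $\Lambda(t)$ we denote
the set of bags over $\Sigma_0$ obtained from the language of the definition of
$t$ by erasing the types.

A node lacks a deterministic type either because of its labels or because of a
single child. The types in $U$ can therefore be distributed among the children
without being duplicated.

\begin{definition}
A \emph{step} for a goal $(t,U)$ with $U\ne\emptyset$ consists of a partition
$U=U_0\cup\dots\cup U_k$, where $k\ge0$ and only $U_0$ may be empty, and of
labels $a_1,\dots,a_k$. Its \emph{premises} are the goals $(t,U_i)\cdot a_i$ for
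$1\le i\le k$. We require that the premises are defined and that some bag
$w\in\Lambda(t)$ satisfies
\[
w\notin\Lambda(s)\ \text{ for all }s\in U_0,\qquad
w(a)\ge|\{i\mid a_i=a\}|\ \text{ for all }a\in\Sigma_0.
\]
A \emph{derivation} of a goal is a finite tree that consists of a step for the
goal and derivations of its premises.
\end{definition}

\begin{lemma}\label{lem:derivation}
A goal $(t,U)$ with $U\neq\emptyset$ is realizable iff it has a derivation.
\end{lemma}
\begin{proof}
We use Theorem~\ref{thm:goals}. Suppose that the premises of a step for $(t,U)$
are in $D_\infty$. Take the elements $(a_i,(t,U_i)\cdot a_i)$, and add elements
$(a,t\cdot a,\emptyset)$ until the labels form the bag $w$. This neighborhood
matches $\delta_H(t)$. For $s\in U_0$ its labels prevent it from matching
$\delta_K(s)$. For $s\in U_i$ with $i\ge1$, the only symbol of $\delta_K(s)$ with
the label $a_i$ is not a reading of the $i$-th element. Hence
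$(t,U)\in D_\infty$. By induction, every goal with a derivation is realizable.

Conversely, let $(t,U)$ be supported by a neighborhood $x$ over $D_j$, and let
$w\in\Lambda(t)$ be its bag of labels. Put
$U_0=\{s\in U\mid w\notin\Lambda(s)\}$. For each other $s\in U$ some element
$(a,t\cdot a,U')$ of $x$ has $s\cdot a\in U'$, since otherwise $x$ would match
$\delta_K(s)$. Select one such element for each $s$, and group the types by the
selected element. This gives a step whose premises lie in $D_j$, and we conclude
by induction on $j$.
\end{proof}

The next proof uses the interval computation behind the membership test
of~\cite{SBL15}.

\begin{lemma}\label{lem:step}
Deciding whether a partition and a list of labels form a step is in \NP.
\end{lemma}
\begin{proof}
Let $E$ be an expression in which no symbol occurs twice. By
Proposition~\ref{prop:pa}, it suffices to express both $w\in L(E)$ and
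$w\notin L(E)$ by existential formulas of polynomial size.

For a subexpression $v$, let $w_v$ be the restriction of $w$ to the symbols of
$v$, and let $I_v=\{j\mid w_v\in L(v)^j\}$. Then $I_\epsilon=[0;\infty]$ and
$I_a=[w(a);w(a)]$. Sibling subexpressions share no symbol. So
by~\eqref{eq:powers}, $I_{v_1|v_2}$ is the pointwise sum of $I_{v_1}$ and
$I_{v_2}$, and $I_{v_1\sh v_2}$ is their intersection. For $v=v_1^{[k;\ell]}$,
the set $I_v$ is empty if $I_{v_1}$ is, and
$I_v=\{j\mid jk\le q,\ p\le j\ell\}$ if $I_{v_1}=[p;q]$.

Hence every $I_v$ is empty or an interval. Encode it by its two bounds and two
flags, for being empty and being unbounded. The code of $I_v$ is computed from
the codes of the children of $v$ by a constant number of additions, comparisons,
and rounded divisions by $k$ or $\ell$. An existential formula of polynomial size
thus defines all codes as functions of $w$. Now $w\in L(E)$ iff $w$ uses only
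symbols of $E$ and $1\in I_E$. We append either this test or its negation.
\end{proof}

\begin{theorem}\label{thm:det}
Containment for \Det{} is \PSPACE-complete.
\end{theorem}
\begin{proof}
To verify $H\not\subseteq K$, guess $t$ and start with a list holding the goal
$(t,\Gamma_K)$. Repeatedly remove a goal from the list, guess and verify a step
for it, and insert its premises. Accept when the list is empty. The sum of $|U|$
over the goals $(t,U)$ in the list never grows, so the list holds at most
$|\Gamma_K|$ goals. Lemmas~\ref{lem:derivation} and~\ref{lem:step} and Savitch's
theorem give the upper bound.

It is \PSPACE-complete to decide whether complete deterministic automata
$A_1,\dots,A_m$ over $\{a,b\}$ accept a common word~\cite{Ko77}. Assume that
their state sets are disjoint. Let $\iota_i$ be the initial state of $A_i$, and
let $q_a,q_b$ be the successors of a state $q$. The schema $H$ has the rules
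\[
r\to c\dbl t,\qquad t\to a\dbl t\mid b\dbl t\mid\epsilon.
\]
The schema $K$ has a copy of the rule for $t$ and the rules
$r_i\to c\dbl\iota_i$. For each state $q$ it has the rule
$q\to a\dbl q_a\mid b\dbl q_b$, with the further alternative $\epsilon$ if $q$ is
not accepting.

A node of type $t$ has a type in $K$, and it starts a unique maximal path. It has
the type $q$ iff this path is infinite or spells a word that is rejected from
$q$. A node of type $r$ can have only types $r_i$ in $K$. It has none of them iff
the path from its child spells a finite word that all $A_i$ accept.
\end{proof}

Now let $H,K\in\DetZero$. Every basic interval contains $1$, so $\Lambda(t)$
contains the bag with one copy of each label of $\delta_H(t)$. This gives the
following property.
\begin{itemize}
\item[$(\dagger)$] A partition with $U_0=\emptyset$ and with pairwise distinct
  labels is a step whenever its premises are defined.
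\end{itemize}
In particular, if $g\cdot\pi$ is realizable, then so is $g$. Call a step for
$(t,U)$ \emph{idle} if it has a single premise $(t',U')$ and $|U'|=|U|$. Call a
goal \emph{ripe} if it has a step that is not idle and whose premises are
realizable. Sequences of idle steps may be very long, but they can be chosen
periodic.

\begin{lemma}\label{lem:periodic}
Let $H,K\in\DetZero$ and $N=|\Gamma_H|\,|\Gamma_K|$. For every realizable goal
$g=(t,U)$ with $U\ne\emptyset$ there are words $u,v,v'$ of length at most $N$ and
a number $e\le|\Gamma_H|2^{|\Gamma_K|}$ such that $g\cdot uv^ev'$ is ripe.
\end{lemma}
\begin{proof}
Following a derivation of $g$ down to its first step that is not idle, we find a
word $\pi$ such that $g\cdot\pi$ is ripe. Let $\pi=a_1\cdots a_m$ be a shortest
such word, and let $g_i=(t_i,V_i)=g\cdot a_1\cdots a_i$. All $g_i$ are
realizable. By minimality they are pairwise distinct, and $g_i$ is not ripe for
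$i<m$. It follows that $m<|\Gamma_H|2^{|\Gamma_K|}$ and, by $(\dagger)$, that
$|V_i|=|U|$ for all $i$. If $m\le N$, we take $u=\pi$. This covers the case
$|U|=1$, because only $N$ goals have a singleton as their second component.

So let $|U|\ge2$ and $m>N$. Fix $s\in U$ and put $s_i=s\cdot a_1\cdots a_i$. For
$i<m$ we claim that $a_{i+1}$ is the only label $b$ such that
$(t_i,\{s_i\})\cdot b$ is defined and realizable. It is such a label because
$g_{i+1}$ is realizable. Suppose that $b\ne a_{i+1}$ is another one. Split $V_i$
into $\{s_i\}$, with the label $b$, and $V_i\setminus\{s_i\}$, with the label
$a_{i+1}$. By $(\dagger)$ this is a step with two realizable premises. So $g_i$
is ripe, a contradiction.

Thus for $i<m$ the pair $(t_i,s_i)$ determines $a_{i+1}$, and with it
$(t_{i+1},s_{i+1})$. Two of the first $N+1$ pairs coincide, say at positions
$i<j$. Then $\pi$ is a prefix of $uvvv\cdots$ for $u=a_1\cdots a_i$ and
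$v=a_{i+1}\cdots a_j$.
\end{proof}

\begin{theorem}\label{thm:detzero}
Containment for \DetZero{} is \coNP-complete.
\end{theorem}
\begin{proof}
Hardness is shown in~\cite[Section~4]{SW18}. A certificate for a goal $g$
consists of $u,v,v',e$ bounded as in Lemma~\ref{lem:periodic}, with $e$ in
binary, a step for $g\cdot uv^ev'$ that is not idle, and certificates for the
premises of this step. By $(\dagger)$ and Lemma~\ref{lem:derivation}, a goal with
a certificate is realizable.

Give $(t,U)$ the weight $2|U|-1$. Applying a word does not increase the weight,
and the premises of a step that is not idle have a smaller total weight than its
goal. By induction on the weight, Lemma~\ref{lem:periodic} gives each realizable
goal $(t,U)$ with $U\neq\emptyset$ a certificate with at most $2|U|-1$ steps. The
partial map $s\mapsto s\cdot v^e$ on types is computed by repeated squaring, and
steps are verified by Lemma~\ref{lem:step}. Hence non-containment is in \NP.
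\end{proof}

\section{Extensions of shape graphs}
\label{sec:flat}
We now consider \emph{flat schemas}, whose expressions are all flat. They extend
shape graphs with disjunction and with arbitrary intervals. A \emph{box} is an
expression $\bigsh_{p\in P}\alpha_p^{[k_p;\ell_p]}$, and its factors are called
\emph{atoms}. By distributivity, a flat expression is equivalent to a disjunction
of exponentially many boxes made of its own atoms. We call them the boxes of the
expression.

\subsection{Matching a box}
Fix $Q$, $\sigma$, and a box. For $A\subseteq P$, let $\Some(A)$ be the set of
those $\kappa\in Q$ that have a reading $\alpha_p$ with $p\in A$. Let
$\Only(A)=Q\setminus\Some(P\setminus A)$. We use the following standard form of
Hall's theorem.

\begin{lemma}\label{lem:hall}
A bag $x$ over $Q$ matches the box iff for all $A\subseteq P$
\[
x(\Some(A))\ge\sum_{p\in A}k_p\qquad\text{and}\qquad
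x(\Only(A))\le\sum_{p\in A}\ell_p.
\]
\end{lemma}
\begin{proof}
The inequalities are clearly necessary. For the converse, give the atom $p$
exactly $\ell_p$ slots if $\ell_p<\infty$, and $k_p+|x|$ slots otherwise. Declare
$k_p$ of them mandatory. Join an element of $x$ to all slots of $p$ if $\alpha_p$
is one of its readings. By Hall's theorem, the first inequalities give a matching
that covers all mandatory slots, and the second give a matching that covers all
elements. The Mendelsohn--Dulmage theorem~\cite{MD58} says that if a set on one
side of a bipartite graph and a set on the other side can each be covered by a
matching, then one matching covers both. Such a matching shows that $x$ matches
the box.
\end{proof}

\subsection{Complexity}
Either extension alone preserves the \EXP{} bound of~\cite{SW19}.

\begin{theorem}\label{thm:flat}
Containment is \EXP-complete for flat schemas without disjunction, and also for
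flat schemas that use only basic intervals.
\end{theorem}
\begin{proof}
Both classes include \ShExZero, for which containment is
\EXP-hard~\cite{SW18,SW19}. There are exponentially many goals. By
Theorem~\ref{thm:goals} it thus suffices to decide in exponential time whether a
goal $(t,U)$ is supported by some neighborhood $x$ over a given set $D$.

\emph{No disjunction.} Here every type definition is a box. The bag $x$ matches
$\delta_H(t)$ iff, for each $a\dbl t'\in\Sigma_0\times\Gamma_H$, the number of
elements of the form $(a,t',U')$ lies in the sum of the intervals of the atoms
with that symbol. It fails to match $\delta_K(s)$ iff it violates an inequality
of Lemma~\ref{lem:hall}. Try all of the exponentially many ways to choose one
violated inequality for each $s\in U$. Each choice leaves polynomially many
conditions $x(X_j)\in J_j$, where the $J_j$ are intervals whose finite bounds are
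less than an exponential number $\beta$. The vector $(\min(x(X_j),\beta))_j$
determines whether they hold. It takes exponentially many values, and it can be
updated when an element is added to $x$. A graph search from the zero vector
finds all attainable values.

\emph{Basic intervals.} Replace each $\alpha^+$ by $\alpha\sh\alpha^*$, and let
$m$ be the resulting number of atoms in $H$ and $K$. Suppose that $x$ supports
$(t,U)$. Fix a box $B$ of $\delta_H(t)$ that $x$ matches, and a corresponding
assignment of the elements of $x$ to the atoms of $B$. Let $R$ be the set of
those symbols occurring in $K$ that are $\sigma_K$-readings of at most $m$
elements of $x$. Let $x_0$ consist of the elements of $x$ that have a
$\sigma_K$-reading in $R$ or are assigned to an atom of $B$ without a star. Then
$|x_0|\le m^2+m$.

Let $F$ be the set of those $\kappa\in\Sigma_0\times D$ that have no
$\sigma_K$-reading in $R$ and whose $\sigma_H$-reading is the symbol of a starred
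atom of $B$. All elements of $x$ outside $x_0$ belong to $F$. Let $x'$ consist of
$x_0$ and $m+1$ copies of every $\kappa\in F$. Then $x'$ matches $B$, and it
agrees with $x$ outside $F$.

Consider a box of $\delta_K(s)$ with $s\in U$, and an inequality of
Lemma~\ref{lem:hall} for this box that $x$ violates. If
$x(\Some(A))<\sum_{p\in A}k_p$, then the symbols of $A$ are in $R$, because the
sum is at most $m$. So $\Some(A)$ is disjoint from $F$, and $x'$ violates the
same inequality. If $x(\Only(A))>\sum_{p\in A}\ell_p$, then the sum is finite and
hence at most $m$. The number $x'(\Only(A))$ either equals $x(\Only(A))$ or
exceeds $m$, so $x'$ again violates the inequality. Hence $x'$ supports $(t,U)$.

It is therefore enough to enumerate the exponentially many triples $(B,R,x_0)$
and to test each resulting bag $x'$, box by box, with Lemma~\ref{lem:hall}.
\end{proof}

Together, the two extensions reach the lower bound known for arbitrary schemas.

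\begin{theorem}\label{thm:hard}
Containment for flat schemas is \coNEXP-hard.
\end{theorem}
\begin{proof}
We use the following \NEXP-complete tiling problem (see~\cite[Chapter~20]{Pa94}).
The input is a set of tiles $\Theta$, a tile $\theta_0$, relations
$R_1,R_2\subseteq\Theta^2$, and $n\geq1$ in unary. The question is whether some
$f:\{0,\dots,2^n-1\}^2\to\Theta$ has $f(0,0)=\theta_0$ and $(f(p),f(q))\in R_j$
whenever $q$ is the successor of $p$ in the $j$-th coordinate. We write a
position $p$ as an \emph{address} $p_1\cdots p_{2n}$ of bits.

The labels are $c$, $d$, the tiles, and $b_{i,\beta}$ for $1\le i\le2n$ and
$\beta\in\{0,1\}$. The schema $H$ has the rule $o\to\epsilon$ and the rules
\begin{align*}
\ty{cell}&\to\Big(\bigor_{\theta\in\Theta}\theta\dbl o\Big)\sh
  \bigsh_{i}\,(b_{i,0}\dbl o\mid b_{i,1}\dbl o),\\
\ty{root}&\to(c\dbl\ty{cell})^{[4^n;4^n]}\sh(d\dbl\ty{cell})^{[4^n;4^n]}.
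\end{align*}
Each cell thus carries a tile and an address. The schema $K$ has the type $o$ and
types $\ty{tile}_\theta$ and $\ty{bit}_{i,\beta}$. Their rules are obtained from
the rule for $\ty{cell}$ by fixing the tile to $\theta$ and the $i$-th bit to
$\beta$, respectively. In a graph that satisfies $H$, exactly the nodes of type
$\ty{root}$ have none of these types. The remaining types of $K$ detect errors
at a root.

For $e\in\{c,d\}$ let $X^e_{i,\beta}=(e\dbl\ty{bit}_{i,1-\beta})^*$. For an
address $p$, the atoms $X^e_{1,p_1},\dots,X^e_{2n,p_{2n}}$ can together absorb
exactly those $e$-children whose address differs from $p$. For
$\{e,e'\}=\{c,d\}$ we give $K$ a type defined by
\[
X^{e'}_{1,0}\sh X^{e'}_{1,1}\sh\bigsh_i\,(X^e_{i,0}\mid X^e_{i,1}).
\]
A root has this type iff some address is missing among its $e$-children. Suppose
that a root has neither of these two types. It has $4^n$ children for each label,
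so each address occurs exactly once for each label. The children then define two
maps $f_c$ and $f_d$ from positions to tiles.

A \emph{product relation} on addresses has the form
$W=\{(p,q)\mid(p_i,q_i)\in W_i\text{ for all }i\}$, with nonempty sets
$W_i\subseteq\{0,1\}^2$. For such a relation and tiles $\theta,\theta'$, consider
\[
c\dbl\ty{tile}_\theta\sh d\dbl\ty{tile}_{\theta'}\sh
\bigsh_i\Big(\bigor_{(\beta,\gamma)\in W_i}\,(X^c_{i,\beta}\sh X^d_{i,\gamma})\Big).
\]
Resolving the disjunctions selects a pair $(p,q)\in W$. The starred atoms can
then absorb all children except the $c$-child at $p$ and the $d$-child at $q$.
So the root satisfies this expression iff $f_c(p)=\theta$ and $f_d(q)=\theta'$
for some $(p,q)\in W$.

The successor relation in the $j$-th coordinate is a union of $n$ product
relations, one for each length of the carry. We give $K$ a type with the above
definition in each of the following cases:
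\begin{itemize}
\itemsep0pt
\item $W$ is the identity and $\theta\ne\theta'$;
\item $W$ relates only the origin to itself and $\theta=\theta'\ne\theta_0$;
\item $W$ is one of the $n$ parts of the $j$-th successor relation and
  $(\theta,\theta')\notin R_j$.
\end{itemize}
The root has none of these types iff $f_c=f_d$ and this map solves the tiling
problem. Every solution is represented by a root in some graph that satisfies
$H$. Hence $H\not\subseteq K$ iff a solution exists.
\end{proof}

\section{Shape Expression Schemas}
\label{sec:shex}
We turn to arbitrary schemas. We first determine the size of counter-examples,
then derive the complexity of containment, and finally add negation.

\subsection{Counter-example}
A counter-example may need a doubly exponential number of edges. The proof uses
two devices familiar from Presburger arithmetic (see, e.g.,~\cite{Ha14}):
multiplication by a number given through its bits, and common multiples of all
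small numbers.

\begin{lemma}\label{lem:large}
For every $n\ge3$ there are schemas $H\not\subseteq K$ of size $O(n^2)$ such that
every counter-example has a node with at least $2^{2^n-1}$ outgoing edges with
the same label.
\end{lemma}
\begin{proof}
Both schemas have the rule $o\to\epsilon$. We abbreviate each symbol $a\dbl o$ to
its label $a$, and we put $Z=c_0\sh\cdots\sh c_{n-1}$. The other rule of $H$ is
$r\to b\sh(a\sh b\sh Z)^+$, and the other rule of $K$ is
\[
s\to a^+\sh Z^*\sh\bigsh_{0\le i<n}\Big(c_i^*\ \Big|\
\big((c_i\sh a^{[2^i;2^i]}\sh b^{[0;2^i]})^*\sh b^{[0;2^i]}\big)\Big).
\]
A node of type $r$ has, for some $x\ge1$, exactly $x$ edges with each of the
labels $a,c_0,\dots,c_{n-1}$, and $x+1$ edges with the label $b$. To match the
rule for $s$, we choose the set $J$ of indices at which the second alternative is
taken, and we iterate $Z$ exactly $x-q$ times for some $0\le q\le x$. The star in
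each chosen alternative must then be iterated $q$ times.

Put $m=\sum_{i\in J}2^i$. The $a$-edges can be accounted for iff $x\ge mq+1$, and
the $b$-edges iff $x+1\le m(q+1)$. So the node has the type $s$ iff $mq<x<m(q+1)$
for some $m<2^n$ and some $q$. It therefore has no type in $K$ iff $x$ is a
multiple of $\operatorname{lcm}(1,\dots,2^n-1)$. Finally,
$\operatorname{lcm}(1,\dots,N)\ge2^N$ for $N\ge7$~\cite{Na82}.
\end{proof}

For these schemas a simple counter-example has at least $2^{2^n-1}$ nodes, and a
compressed one takes at least $2^n-1$ bits. We now prove matching upper bounds.

\paragraph{Matching with few unknowns}
Fix $Q$, $\sigma$, and an expression $E$ whose syntax tree has $d$ vertices. Let
$M\ge1$ bound the finite interval bounds in $E$.

\begin{lemma}\label{lem:systems}
One can construct at most $2^d$ systems $Az\le b(x)$ such that a bag $x$ over $Q$
matches $E$ under $\sigma$ iff one of them has a solution $z\in\mathbb Z^d$. Each
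$A$ is an integer matrix with $2^{O(d)}$ rows, which include the rows of the
negated identity matrix, and with entries of absolute value at most $M$. The
entries of $b(x)$ are affine in $x$, with coefficients in $\{-1,0,1\}$.
\end{lemma}
\begin{proof}
Take an unknown $z_v\ge0$ for each vertex $v$. It counts how often the
subexpression $v$ is used. Impose
\begin{align*}
&z_v=z_{v_1}+z_{v_2}&&\text{if }v=v_1|v_2,\\
&z_v=z_{v_1}=z_{v_2}&&\text{if }v=v_1\sh v_2,\\
&kz_v\le z_{v_1}\le\ell z_v&&\text{if }v=v_1^{[k;\ell]}.
\end{align*}
For $\ell=\infty$ the last inequality means that $z_v\ge1$ or $z_{v_1}=0$.
Resolving these alternatives gives at most $2^d$ systems.

Let $P$ be the set of leaves that carry a symbol, and let $\alpha_p$ be the
symbol at $p\in P$. A solution $z$ generates the bag with $z_p$ copies of
$\alpha_p$ for each $p\in P$. By~\eqref{eq:powers} and induction, the solutions
of the constraints within $v$ that have $z_v=j$ generate exactly $L(v)^j$. Add
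the constraint $z_E=1$. Then $x$ matches $E$ iff, for some solution $z$, it
matches the box $\bigsh_{p\in P}\alpha_p^{[z_p;z_p]}$. By Lemma~\ref{lem:hall}
this means that
\[
x(\Only(P'))\le\sum_{p\in P'}z_p\le x(\Some(P'))\qquad\text{for all }P'\subseteq P.
\]
We add these inequalities to each system.
\end{proof}

\paragraph{Candidate solutions}
The following lemma is a variant of~\cite[Proposition~4.1]{HKM24}. We give a
direct proof, in a form that makes the number of candidates easy to count.

\begin{lemma}\label{lem:candidates}
Let $A$ be an integer matrix with $d$ columns and entries of absolute value at
most $M$, whose rows include those of the negated identity matrix. Let
$C=(dM)^{d+1}$, and let $b$ be an integer vector. If $Az\le b$ has an integer
solution, then it has an integer solution of the form $A_J^{-1}(b_J-c)$, where
$J$ is a set of $d$ linearly independent rows and $c\in\{0,\dots,C-1\}^d$.
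\end{lemma}
\begin{proof}
Call the row $i$ \emph{near} at a solution $z$ if $b_i-A_iz<C$. Choose an integer
solution $z$ whose set of near rows is maximal under inclusion. If these rows
have rank $d$, then we are done.

Otherwise, by Cramer's rule, there is an integer vector $h\ne0$ with entries of
absolute value at most $(dM)^d$ such that $A_ih=0$ for all near rows $i$. After a
change of sign, some entry of $h$ is negative. For every row we have
$|A_ih|\le C$. Hence $z+h$ is a solution, and every row that is near at $z$ is
near at $z+h$. By maximality, $z+h$ has the same near rows as $z$. Repeating the
argument shows that $z+jh$ is a solution for all $j\ge0$. This is impossible,
because the system bounds every coordinate from below.
\end{proof}

\begin{proposition}\label{prop:formulas}
The set of bags over $Q$ that match $E$ under $\sigma$, and the set of those that
do not, are both defined by existential formulas. These can be constructed in
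time polynomial in the size of $(Q,\sigma)$ and exponential in the size $|E|$ of
$E$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:systems} gives the first formula. For the second, consider one of
its systems $Az\le b(x)$. For a pair $(J,c)$ as in Lemma~\ref{lem:candidates},
let $y_{J,c}$ be the vector $A_J^{-1}(b_J(x)-c)$ rounded down in each coordinate.
By that lemma, the system has no integer solution iff every $y_{J,c}$ violates
some row. With $\lambda_J=|\det A_J|$ the matrix $\lambda_JA_J^{-1}$ is integral,
so this condition is expressed by
\[
\bigwedge_{(J,c)}\exists y.\ \Big(
\lambda_Jy\le\lambda_JA_J^{-1}(b_J(x)-c)\le\lambda_Jy+(\lambda_J-1)\mathbf 1
\ \land\ \bigvee_iA_iy>b_i(x)\Big).
\]
Since $d$ and $\log M$ are $O(|E|)$, there are $(2^{O(d)}C)^d=2^{O(|E|^3)}$ pairs
$(J,c)$, and all coefficients have polynomially many bits. We take the
conjunction of these formulas over all systems.
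\end{proof}

Let $D$ be a set of goals and let $g$ be a goal. The set $\Sigma_0\times D$ has
exponential size, and support is a conjunction of at most $|\Gamma_K|+1$
conditions covered by Proposition~\ref{prop:formulas}. So we can construct in
exponential time an existential formula $\Phi_{g,D}(x)$ that defines the
neighborhoods over $D$ that support $g$.

\begin{theorem}\label{thm:size}
If $H\not\subseteq K$, then there is a counter-example with at most
$|\Gamma_H|2^{|\Gamma_K|}$ nodes whose compressed form has exponential size.
There is also a simple counter-example of doubly exponential size.
\end{theorem}
\begin{proof}
The graph $\mathcal F$ from the proof of Theorem~\ref{thm:goals} is a
counter-example. Each neighborhood $x_g$ in it may be any solution of the
appropriate formula $\Phi_{g,D_i}$. By Proposition~\ref{prop:pa} we can choose
solutions with exponentially many bits. Lemma~\ref{lem:unpack} gives the second
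claim.
\end{proof}

\subsection{Complexity}
The formulas $\Phi_{g,D}$ also yield our main result.

\begin{theorem}\label{thm:main}
Containment for \ShEx{} is \coNEXP-complete.
\end{theorem}
\begin{proof}
Hardness is known~\cite{SW18,HH16} and also follows from Theorem~\ref{thm:hard}.
By Theorem~\ref{thm:goals}, $H\not\subseteq K$ iff there are distinct goals
$g_1,\dots,g_m$ such that $g_m$ has the form $(t,\Gamma_K)$ and each $g_i$ is
supported by a neighborhood over $D_0\cup\{g_1,\dots,g_{i-1}\}$. Such a sequence
has at most exponential length. Guess it, construct the $m$ corresponding
formulas, and verify their satisfiability with the \NP{} procedure of
Proposition~\ref{prop:pa}. This takes nondeterministic exponential time.
\end{proof}

\subsection{Negation}
Later versions of \ShEx{} have Boolean connectives and stratified
negation~\cite{BLP17,ABH26}. We model them as follows. In a \emph{stratified
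schema} each $\delta(t)$ is a combination of expressions by $\land$, $\lor$, and
$\lnot$. The types are partitioned into strata $\Gamma^1,\dots,\Gamma^h$. The
definition of a type in $\Gamma^j$ mentions only types from
$\Gamma^1,\dots,\Gamma^j$, and it mentions no type from $\Gamma^j$ under a
negation.

The types of nodes are determined one stratum at a time. Once the lower strata
are fixed, $\Refine$ is monotone on $\Gamma^j$, and we take its greatest fixed
point. Satisfaction and containment are defined as before. The proof of
Lemma~\ref{lem:unpack} applies to each stratum in turn.

\begin{theorem}\label{thm:negation}
Containment for stratified schemas is \coNEXP-complete.
\end{theorem}
\begin{proof}
Only the upper bound needs a proof. Let $(\Gamma,\delta)$ be the disjoint union
of $H$ and $K$. Labels that occur in neither schema are interchangeable, so we
add one of them to $\Sigma_0$ and ignore the others.

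A \emph{state} is a pair $(T,O)$ of disjoint subsets of $\Gamma$. Here $T$ stands
for the exact set of types of a node, and $O$ for the types whose absence is
currently being justified. Neighborhoods are now bags of triples $(a,T',O')$,
with the readings
\[
\sigma(a,T',O')=\{a\dbl s\mid s\in T'\},\qquad
\sigma_j(a,T',O')=\{a\dbl s\mid s\in T'\cup(\Gamma^j\setminus O')\}.
\]
Matching extends to Boolean combinations in the usual way. A neighborhood $x$
\emph{supports} the state $(T,O)$ if
\begin{itemize}
\itemsep0pt
\item[(a)] $T$ is the set of types $t$ such that $x$ matches $\delta(t)$ under
  $\sigma$, and
\item[(b)] for all $j$ and all $s\in O\cap\Gamma^j$, $x$ does not match
  $\delta(s)$ under $\sigma_j$.
\end{itemize}
Let $q_1,\dots,q_m$ be distinct states, and let $\mathcal T$ be the set of their
first components. The sequence is a \emph{certificate} if
\begin{itemize}
\itemsep0pt
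\item every $T\in\mathcal T$ meets $\Gamma_H$, and some $T\in\mathcal T$ is
  disjoint from $\Gamma_K$;
\item the state $(T,\Gamma\setminus T)$ occurs in it for every $T\in\mathcal T$;
\item each $q_i$ is supported by a neighborhood $x_i$ over
  $\{q_1,\dots,q_{i-1}\}\cup(\mathcal T\times\{\emptyset\})$.
\end{itemize}
Support is a Boolean combination of polynomially many matching conditions. By
Proposition~\ref{prop:formulas} it is expressed by an existential formula of
exponential size. As in Theorem~\ref{thm:main}, the existence of a certificate is
therefore in \NEXP. It remains to show that a certificate exists iff a
counter-example does.

Take a counter-example, and let $T(n)$ be the set of types of the node $n$. For
each stratum run the refinement sequence, with the lower strata fixed at their
final values. Let $O_i(n)$ be the set of types, from all strata, that $n$ loses
in the first $i$ rounds. Then $O_0(n)=\emptyset$, and
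$O_i(n)=\Gamma\setminus T(n)$ for large $i$. The triples $(a,T(n'),O_i(n'))$, one
for each edge $n\xrightarrow{a}n'$, support $(T(n),O_{i+1}(n))$. Indeed, (a)
holds because $T$ is a fixed point, and (b) restates round $i+1$. We obtain a
certificate by listing the states $(T(n),O_i(n))$ for $i=1,2,\dots$ and omitting
repetitions.

Conversely, given a certificate, build a graph on the nodes $q_1,\dots,q_m$. Each
element $(a,T',O')$ of $x_i$ yields an $a$-edge from $q_i$. The edge leads to the
earlier node $(T',O')$ if $O'\ne\emptyset$, and to the node
$(T',\Gamma\setminus T')$ otherwise. We claim that each node $(T,O)$ has exactly
the types in $T$, which makes the graph a counter-example.

Assume the claim for the strata below $\Gamma^j$. By (a), the first components
give a valid typing for $\Gamma^j$. So $(T,O)$ has all types in $T\cap\Gamma^j$.

Next, $q_i=(T,O)$ has no type in $O\cap\Gamma^j$, by induction on $i$. Indeed,
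the edge for an element $(a,T',O')$ leads to a node with no type in
$O'\cap\Gamma^j$, because $O'$ is empty or that node is earlier. So $\sigma_j$
offers all actual types of that node in $\Gamma^j$, and exactly its actual types
in the lower strata. Types from $\Gamma^j$ occur only positively in the
definitions of this stratum, and so (b) excludes every type in $O\cap\Gamma^j$.
In particular, the claim holds on $\Gamma^j$ for all nodes
$(T,\Gamma\setminus T)$.

A second induction on $i$ gives the claim on $\Gamma^j$ for every $q_i$. Each
child of $q_i$ is earlier or has the form $(T',\Gamma\setminus T')$. Its types in
the strata up to $\Gamma^j$ are thus given by its first component. By (a), the
same holds for $q_i$.
\end{proof}

\section{Conclusions and Future Work}
\label{sec:concl}
Figure~\ref{fig:summary} compares our results with the earlier bounds. Together
with the result of~\cite{SW19} on shape graphs, they close the complexity gaps
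for all the classes \DetZero, \Det, \ShExZero, and \ShEx{} of~\cite{SW18}. In
particular, containment of recursive schemas, even with stratified negation, is
no harder than containment of two regular bag expressions.

\begin{figure}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Class & Bounds from \cite{SW18,SW19} & This paper\\
\hline
\DetZero & \coNP-hard, in \EXP & \coNP-complete\\
\Det & \coNP-hard, in \coTwoNEXP & \PSPACE-complete\\
\ShExZero & \EXP-complete & (unchanged)\\
flat, no disjunction & \EXP-hard, in $\coTwoNEXP^{\NP}$ & \EXP-complete\\
flat, basic intervals & \EXP-hard, in $\coTwoNEXP^{\NP}$ & \EXP-complete\\
flat & \EXP-hard, in $\coTwoNEXP^{\NP}$ & \coNEXP-complete\\
\ShEx & \coNEXP-hard, in $\coTwoNEXP^{\NP}$ & \coNEXP-complete\\
stratified \ShEx & & \coNEXP-complete\\
\hline
\end{tabular}
\caption{The complexity of containment.}
\label{fig:summary}
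\end{figure}

Our schemas, like those of~\cite{SW18}, inspect only outgoing edges. The full
\ShEx{} language can also constrain incoming edges, and our results do not cover
this feature. With it, a node can no longer be shared freely among several
parents, as it is in the graph $\mathcal F$. Containment in that setting is a
natural next question.

\end{document}
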